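\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{{\mathbb{F}_2}}
\newcommand{\Tq}{\mathcal{T}_{q}}
\newcommand{\Fq}{\mathcal{F}_{quad}}
\newcommand{\M}[1]{\mathrm{Mix}_{#1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Projective and polynomial functors of $\mathcal{F}_{quad}$]{Generic representations of orthogonal groups: short proofs for the projective and polynomial functors of $\mathcal{F}_{quad}$}
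\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of two theorems of Vespa on the category $\Fq$ of functors on nondegenerate quadratic spaces over $\FF$: the decomposition of the projective functors $P_{H_0}$ and $P_{H_1}$, and the fact that every polynomial functor comes from a functor on vector spaces. A morphism of the source category amounts to a linear map together with a subspace. With this description, the first theorem is a triangular change of basis, valid for every standard projective, and the second follows from two identities between morphisms.

\smallskip
\noindent\textit{Mathematics Subject Classification:} 18A25, 16D90, 20C20.

\noindent\textit{Keywords}: functor categories; quadratic forms over $\FF$; polynomial functors; M\"obius inversion.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\F$ be the category of functors from finite dimensional $\FF$-vector spaces to $\FF$-vector spaces. Vespa \cite{V1} introduced a counterpart $\Fq$ of $\F$ for the orthogonal groups. Its objects are the functors on a category $\Tq$ of nondegenerate quadratic spaces and cospans, and forgetting the quadratic forms gives a functor $\iota:\F\to\Fq$. Two other families of objects are the isotropic functors $\kappa(\iso_V)$ of \cite{V1} and the mixed functors of \cite{V2}.

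This paper gives simpler proofs of the two principal results of \cite{V3}. The first concerns the standard projective functors of the two nondegenerate planes $H_0$ and $H_1$.

\begin{thm*}[Vespa]
There are isomorphisms
\begin{align*}
P_{H_0}&\simeq\iota(P^{\F}_{\FF^{\oplus2}})\oplus\M{0,1}^{\oplus2}\oplus\M{1,1}\oplus\kappa(\iso_{H_0}),\\
P_{H_1}&\simeq\iota(P^{\F}_{\FF^{\oplus2}})\oplus\M{1,1}^{\oplus3}\oplus\kappa(\iso_{H_1}),
\end{align*}
and the functors $\M{0,1}$ and $\M{1,1}$ are indecomposable.
\end{thm*}

The second determines the polynomial functors.

\begin{thm*}[Vespa]
Every polynomial functor of $\Fq$ is isomorphic to $\iota(G)$ for some object $G$ of $\F$.
\end{thm*}

In \cite{V3}, the first theorem comes from a filtration by rank, Witt's extension theorem and a table of compositions for each type of morphism. The second is deduced from the first. That deduction uses the structure of the mixed functors \cite{V2}, the list of simple functors which are non-zero on a plane, the thickness of $\iota(\F)$, and a reduction to finite and then to simple functors. Djament and Vespa \cite[\S6]{DV} later extended the second theorem to hermitian objects in an additive category with duality. As their introduction explains, they adapt part of the arguments of \cite{V3} and pass through an abstract criterion for two categories of polynomial functors to be equivalent. Our comparison with their proof rests on that account, and we do not reprove their extension.

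Here the two theorems are proved independently of each other, from the definitions. After recalling these in section \ref{s1}, we show in section \ref{s2} that a morphism $V\to W$ of $\Tq$ is a pair $(f,D)$, where $f$ is a linear map and $D$ is a suitable subspace of $V$. Two explicit isometric maps take the place of Witt's theorem.

In section \ref{s3}, summing over the subspaces of $D$ splits every $P_V$, with one summand for each subspace of $V$. A decomposition of this shape is announced in \cite{V3} as work in progress. For a plane, the five subspaces give the five summands above.

Section \ref{s4} contains the main simplification. For a hyperplane $K$ of $V$, the kernel of the idempotent $(\Id,K)$ on $F(V)$ embeds in its kernel on $\Delta_{H_0}F(V)$, where $\Delta_{H_0}$ is the difference functor. If $F$ is polynomial this kernel is therefore zero, and so $F(f,D)$ does not depend on $D$. No simple functor, cross effect or finiteness condition is involved.

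Several ingredients have earlier sources. The cases $D=0$ and $\dim V=2$ of our description of morphisms are in \cite{V3}, as are the idempotent $(\Id,0)$ and its use to recognize the image of $\iota$. Idempotents attached to subspaces are used in \cite[\S4]{V1} to split the projective functors on a category of spans. The change of basis in section \ref{s3} is M\"obius inversion on a semilattice of idempotents, a method due to Solomon \cite{So} and developed for semigroup algebras by Steinberg \cite{Stb} and Stein \cite{Ste}.

\section{Recollections on the category $\Fq$}\label{s1}

This section contains only definitions, taken from \cite{V1,V2} and written in coordinates.

A quadratic space is a finite dimensional $\FF$-vector space with a function $q$ to $\FF$ such that $B(v,w)=q(v+w)+q(v)+q(w)$ is bilinear. It is nondegenerate if $B$ is. We call a linear map \emph{isometric} if it preserves $q$; such a map is injective when its source is nondegenerate. The orthogonal sum is written $\bot$. On the three non-zero vectors of the plane $H_0$ the form takes the values $0,0,1$, and on those of $H_1$ it takes the values $1,1,1$.

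The objects of $\Tq$ are the nondegenerate quadratic spaces. A morphism from $V$ to $W$ is a class of diagrams $V\to X\leftarrow W$ of isometric maps between such spaces. The equivalence relation is generated by the isometric maps $X\to X'$ compatible with the maps from $V$ and $W$. Since $W$ is nondegenerate, $X=W\bot L$ with $L$ nondegenerate, and a compatible map $W\bot L\to W\bot L'$ has the form $\Id\bot\beta$. The definition thus reads as follows.

\begin{defi}
A morphism $V\to W$ of $\Tq$ is the class $\langle f,u\rangle$ of an isometric map $(f,u):V\to W\bot L$, with $L$ nondegenerate. The equivalence relation is generated by $\langle f,u\rangle=\langle f,\beta u\rangle$, for $\beta:L\to L'$ an isometric map between nondegenerate spaces. Composition (the pseudo push-out of \cite{V1}) and orthogonal sum are given by
\begin{equation}\label{comp0}
\langle f',u'\rangle\circ\langle f,u\rangle=\langle f'f,(u'f,u)\rangle,\qquad
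\langle f,u\rangle\bot\langle f',u'\rangle=\langle f\oplus f',u\oplus u'\rangle .
\end{equation}
\end{defi}

Let $\E$ be the category of $\FF$-vector spaces and $\E^f$ the full subcategory of finite dimensional ones. Then $\Fq$ and $\F$ are the categories of functors from $\Tq$ and from $\E^f$ to $\E$. Their standard projective objects are
\[P_V=\FF[\Hom_{\Tq}(V,-)]\qquad\text{and}\qquad P^{\F}_U=\FF[\Hom_{\E^f}(U,-)].\]
The forgetful functor $\epsilon:\Tq\to\E^f$ sends $\langle f,u\rangle$ to $f$, and $\iota(G)=G\circ\epsilon$.

For the other functors in the first theorem we use the explicit descriptions of \cite[\S1 and \S3]{V2}.

\begin{defi}\label{functors}
Let $V$ and $W$ be objects of $\Tq$ and $\alpha\in\FF$.
\begin{enumerate}
\item The space $\kappa(\iso_V)(W)$ has as basis the isometric maps $h:V\to W$. A morphism $\langle f,u\rangle$ sends $[h]$ to $[fh]$ if $uh=0$, and to $0$ otherwise.
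\item The space $\M{\alpha,1}(W)$ has as basis the pairs $(w_1,w_2)$ of vectors of $W$ with $q(w_1+w_2)=\alpha$ and $B(w_1,w_2)=1$. A morphism $\langle f,u\rangle$ sends $[(w_1,w_2)]$ to $[(fw_1,fw_2)]$ if $u(w_1+w_2)=0$, and to $0$ otherwise.
\end{enumerate}
\end{defi}

\section{A normal form for the morphisms of $\Tq$}\label{s2}

We show in this section that $\langle f,u\rangle$ remembers nothing about $u$ except its kernel.

\begin{defi}
Let $V,W$ be objects of $\Tq$, $f:V\to W$ a linear map and $D$ a subspace of $V$. The pair $(f,D)$ is \emph{admissible} if the quadratic form $q_f=q_V+q_W\circ f$ factors through $V/D$.
\end{defi}

Thus $(f,0)$ and $(\Id,D)$ are always admissible, and $(f,V)$ is admissible exactly when $f$ is isometric.

\begin{prop}\label{normal}
The map $\langle f,u\rangle\mapsto(f,\Ker u)$ is a bijection from $\Hom_{\Tq}(V,W)$ to the set of admissible pairs. In these terms,
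\begin{equation}\label{comp}
(g,E)\circ(f,D)=(gf,\ D\cap f^{-1}(E))
\end{equation}
and $(f,D)\bot(f',D')=(f\oplus f',D\oplus D')$.
\end{prop}

\begin{proof}
The map $(f,u):V\to W\bot L$ is isometric if and only if $q_L\circ u=q_f$, so $(f,\Ker u)$ is admissible. Replacing $u$ by $\beta u$ does not change the kernel, because $\beta$ is injective. The two formulas follow from \eqref{comp0}.

Let $(f,D)$ be admissible, $\pi:V\to U=V/D$ the projection, and $\bar q$ the form on $U$ induced by $q_f$. Let $L_0$ and $N$ be the vector space $U\oplus U^*$ equipped respectively with the forms
\[(x,\varphi)\mapsto\bar q(x)+\varphi(x)\qquad\text{and}\qquad(x,\varphi)\mapsto\varphi(x).\]
Both are nondegenerate: a vector $(x,\varphi)$ orthogonal to $U^*$ has $x=0$, and if it is also orthogonal to $U$ then $\varphi=0$. With $u_0=(\pi,0):V\to L_0$, the morphism $\langle f,u_0\rangle$ maps to $(f,D)$. This proves surjectivity.

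Now let $\langle f,u\rangle$ be any morphism with $\Ker u=D$. Write $u=\bar u\pi$, and choose a linear left inverse $r:L\to U$ of the injection $\bar u$. The maps
\[L\to L\bot N,\quad l\mapsto(l,\,rl,\,0),\qquad\qquad L_0\to L\bot N,\quad(x,\varphi)\mapsto(\bar ux,\,x,\,\varphi)\]
are isometric. Composed with $u$ and $u_0$ respectively, they both give $v\mapsto(uv,\pi v,0)$. Hence $\langle f,u\rangle=\langle f,u_0\rangle$, which proves injectivity.
\end{proof}

\begin{nota}
From now on, morphisms of $\Tq$ are written as admissible pairs. For a subspace $D$ of $V$, we put $e_D=(\Id_V,D)$.
\end{nota}

The identity of $V$ is $(\Id_V,V)$, and \eqref{comp} gives
\begin{equation}\label{idem}
(f,D)\circ e_E=(f,D\cap E),\qquad e_D\circ e_E=e_{D\cap E}.
\end{equation}
If $j:V\to X$ is isometric, the morphism $(j,V)$ has a retraction, namely the class of $X\xrightarrow{\Id}X\xleftarrow{j}V$. Indeed this class is $(\rho,j(V))$, where $\rho$ is the orthogonal projection onto $j(V)$ followed by $j^{-1}$, and \eqref{comp} gives $(\rho,j(V))\circ(j,V)=(\Id_V,V)$.

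\section{Decomposition of the standard projective functors}\label{s3}

We first split $P_V$ for an arbitrary $V$, and then identify the summands when $V$ is a plane.

\subsection{The splitting of $P_V$}

For a subspace $D$ of $V$, let $M_{V,D}(W)$ be the vector space with basis the symbols $[f]_D$, for $f:V\to W$ such that $(f,D)$ is admissible. Put
\[
(g,E)\cdot[f]_D=\begin{cases}[gf]_D&\text{if }f(D)\subset E,\\0&\text{otherwise.}\end{cases}
\]
In the first case $(gf,D)=(g,E)\circ(f,D)$ is admissible. This defines a functor $M_{V,D}$, because $f(D)\subset E\cap g^{-1}(E')$ holds if and only if $f(D)\subset E$ and $gf(D)\subset E'$.

\begin{thm}\label{split}
For every object $V$ of $\Tq$, there is an isomorphism
\[P_V\simeq\bigoplus_{D\subset V}M_{V,D},\]
where $D$ runs over all the subspaces of $V$.
\end{thm}

\begin{proof}
By the Yoneda lemma, the element $\sum_C[\Id_V]_C$ defines a natural map from $P_V$ to the direct sum. It is given by
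\[[(f,D)]\longmapsto\sum_{C\subset D}[f]_C .\]
Evaluated on $W$, both sides have a basis indexed by the finite set of admissible pairs. If these are ordered by the dimension of the subspace, the matrix of the map is unitriangular.
\end{proof}

\subsection{Identification of the summands}

\begin{lm}\label{ident}
Let $V$ be an object of $\Tq$.
\begin{enumerate}
\item $M_{V,0}\simeq\iota(P^{\F}_{\epsilon(V)})$ and $M_{V,V}\simeq\kappa(\iso_V)$.
\item If $V$ is a plane and $D=\{0,x\}$ is a line, then $M_{V,D}\simeq\M{q(x),1}$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The basis of $M_{V,0}(W)$ consists of all linear maps, and that of $M_{V,V}(W)$ of the isometric maps. In both cases the actions agree by definition.

(2) Let $y,z$ be the two vectors outside $D$. They form a basis of $V$, with $y+z=x$ and $B(y,z)=1$. The pair $(f,D)$ is admissible if and only if $q_f(x)=0$ and $q_f(y)=q_f(z)$. Since
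\[q_f(x)+q_f(y)+q_f(z)=B(y,z)+B(fy,fz),\]
this means that $q(fy+fz)=q(x)$ and $B(fy,fz)=1$. So $[f]_D\mapsto[(fy,fz)]$ is a bijection between the bases. It is natural, as the condition $f(D)\subset E$ says that $fy+fz\in E$.
\end{proof}

We can now prove the first theorem of the introduction.

\begin{thm}\label{planes}
There are isomorphisms
\begin{align*}
P_{H_0}&\simeq\iota(P^{\F}_{\FF^{\oplus2}})\oplus\M{0,1}^{\oplus2}\oplus\M{1,1}\oplus\kappa(\iso_{H_0}),\\
P_{H_1}&\simeq\iota(P^{\F}_{\FF^{\oplus2}})\oplus\M{1,1}^{\oplus3}\oplus\kappa(\iso_{H_1}),
\end{align*}
and the functors $\M{0,1}$ and $\M{1,1}$ are indecomposable.
\end{thm}

\begin{proof}
The subspaces of a plane are $0$, three lines and the plane itself. On the generators of the lines, $q$ takes the values $0,0,1$ for $H_0$ and $1,1,1$ for $H_1$. Theorem \ref{split} and Lemma \ref{ident} give the isomorphisms.

For $\alpha\in\FF$, take $V=H_0$ and $D,x,y,z$ as above, with $q(x)=\alpha$. Since $(f,D)\cdot[\Id]_D=[f]_D$, the functor $\M{\alpha,1}$ is generated by $[(y,z)]$, which is fixed by $e_D$. An endomorphism is thus determined by an element of $\M{\alpha,1}(V)$ fixed by $e_D$. Such an element is a combination of pairs with $w_1+w_2\in D$ and $B(w_1,w_2)=1$, that is, of $(y,z)$ and $(z,y)$. The endomorphisms are therefore $0$, $1$, $\tau$ and $1+\tau$, where $\tau$ exchanges the two entries of each pair. As $\tau^2=1$ and $(1+\tau)^2=0$, the only idempotents are $0$ and $1$.
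\end{proof}

\begin{rem}
The rank of $(f,D)$ in the sense of \cite{V3} is $\dim D$. The isomorphism of Theorem \ref{split} carries the span $P_V^{(i)}$ of the morphisms of rank at most $i$ onto $\bigoplus_{\dim D\le i}M_{V,D}$. So the rank filtration splits for every $V$, with bottom term $\iota(P^{\F}_{\epsilon(V)})$ and top quotient $\kappa(\iso_V)$. In particular $\kappa(\iso_V)$ is projective for every nondegenerate $V$, as conjectured in \cite[\S3.3]{V3}.
\end{rem}

\section{The polynomial functors of $\Fq$}\label{s4}

This section relies on section \ref{s2} but not on section \ref{s3}.

\subsection{Definition of polynomial functors}

For $H\in\{H_0,H_1\}$, let $p:V\bot H\to V$ be the class of the diagram $V\bot H\xrightarrow{\Id}V\bot H\hookleftarrow V$. In normal form, $p=(\mathrm{pr}_V,V)$.

\begin{defi}[{\cite[\S4.1]{V3}}]
For $F$ in $\Fq$, the functor $\Delta_HF$ is given by
\[\Delta_HF(V)=\Ker\bigl(F(p):F(V\bot H)\to F(V)\bigr),\]
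a morphism $T$ acting by the restriction of $F(T\bot\Id_H)$. The functor $F$ is polynomial of degree at most $d$ if it is annihilated by every composite of $d+1$ functors taken from $\Delta_{H_0}$ and $\Delta_{H_1}$.
\end{defi}

\subsection{Proof of the theorem on polynomial functors}

We prove the second theorem of the introduction, using only $\Delta_{H_0}$.

\begin{thm}\label{poly}
Let $F$ be an object of $\Fq$ such that $\Delta_{H_0}^nF=0$ for some $n\ge0$, for instance a polynomial functor. Then $F\simeq\iota(G)$ for some object $G$ of $\F$.
\end{thm}

The hypothesis enters through the following lemma.

\begin{lm}\label{key}
If $\Delta_{H_0}^nF=0$, then $F(e_K)=\Id_{F(V)}$ for every object $V$ of $\Tq$ and every hyperplane $K$ of $V$.
\end{lm}

\begin{proof}
We use induction on $n$; for $n=0$ we have $F=0$. Write $K=\Ker\lambda$ with $\lambda\in V^*$, and choose $a\ne0$ in $H_0$ with $q(a)=0$. The map
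\[j:V\to V\bot H_0,\qquad v\mapsto(v,\lambda(v)a)\]
is isometric, so it defines a morphism $J=(j,V)$ which has a retraction. As $j^{-1}(V\oplus0)=K=j^{-1}(K\oplus H_0)$, formula \eqref{comp} gives
\[p\circ J=e_K\qquad\text{and}\qquad(e_K\bot\Id_{H_0})\circ J=(j,K)=J\circ e_K .\]
Let $\xi\in F(V)$ satisfy $F(e_K)\xi=0$. By the first identity, $F(J)\xi$ lies in $\Delta_{H_0}F(V)$. By the second, it is annihilated by $(\Delta_{H_0}F)(e_K)$, which is the identity by the inductive hypothesis. Hence $F(J)\xi=0$, and $\xi=0$ because $J$ has a retraction. The idempotent $F(e_K)$ is thus injective, so it is the identity.
\end{proof}

The remaining step is formal. We write $e_0=(\Id_V,0)$; this is the idempotent denoted by $e_V$ in \cite{V3}.

\begin{lm}\label{crit}
An object $F$ of $\Fq$ is isomorphic to some $\iota(G)$ if and only if $F(e_0)=\Id_{F(V)}$ for every $V$.
\end{lm}

\begin{proof}
The condition is necessary because $\epsilon(e_0)=\Id$. Suppose that it holds, and put $f_*=F(f,0)$ for any linear map $f$ between objects of $\Tq$. Then $(gf)_*=g_*f_*$ by \eqref{comp}, $\Id_*=\Id$ by hypothesis, and by \eqref{idem}
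\[F(f,D)=F\bigl((f,D)\circ e_0\bigr)=f_* .\]
It remains to extend $f\mapsto f_*$ to spaces of any dimension. For $U$ in $\E^f$, equip $U\oplus U^*$ with the nondegenerate form $(x,\varphi)\mapsto\varphi(x)$, and let $i_U$ and $r_U$ be the inclusion of $U$ and the projection onto $U$. Let $G(U)$ be the image of the idempotent $(i_Ur_U)_*$, and for $h:U\to U'$ let $G(h)$ be the restriction of $(i_{U'}hr_U)_*$. Since $r_Ui_U=\Id$, this defines a functor, and $(i_V)_*:F(V)\to G(\epsilon V)$ is a natural isomorphism, with inverse the restriction of $(r_V)_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The hyperplanes $K$ of $V$ have zero intersection, so $e_0$ is the product of the $e_K$ by \eqref{idem}. Lemma \ref{key} gives $F(e_0)=\Id$, and Lemma \ref{crit} applies.
\end{proof}

\subsection{Consequences}

The thickness of $\iota(\F)$, an ingredient of the proof in \cite{V3}, was not needed above. It can be read off from Lemma \ref{crit}.

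\begin{cor}
The essential image of $\iota$ is closed under subobjects, quotients and extensions.
\end{cor}

\begin{proof}
By Lemma \ref{crit}, it is defined by the vanishing of $\Ker F(e_0)\subset F(V)$ for all $V$. These kernels are exact functors of $F$, since $e_0$ is idempotent.
\end{proof}

Finally, degrees are preserved. For $G$ in $\F$, recall that $\Delta G(U)$ is the kernel of $G(U\oplus\FF)\to G(U)$, and that $G$ is polynomial of degree at most $d$ if $\Delta^{d+1}G=0$.

\begin{cor}
Up to isomorphism, the polynomial functors of degree at most $d$ of $\Fq$ are exactly the functors $\iota(G)$ with $G$ polynomial of degree at most $d$.
\end{cor}

\begin{proof}
Applying twice the natural splitting $G(U\oplus\FF)\simeq G(U)\oplus\Delta G(U)$ gives
\[\Delta_H\,\iota(G)\simeq\iota(\Delta G\oplus\Delta G\oplus\Delta^2G)\]
for $H=H_0$ and $H=H_1$. Moreover $\iota(G)=0$ only if $G=0$, since every $U$ is a retract of $U\oplus U^*$. So $\iota(G)$ has degree at most $d$ if and only if $\Delta^{d+1}G=0$. Theorem \ref{poly} completes the proof.
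\end{proof}

\end{document}
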